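# First cohomology of Specht modules over all rings, and second cohomology over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios computed the first cohomology of Specht modules over fields of odd characteristic, and gave a lower bound in characteristic 2. We determine the finite abelian group $H^2(\Sigma_d,S^\lambda)$ for every integral Specht module $S^\lambda$. This gives the first cohomology over every coefficient ring, including its exact dimension in characteristic 2. It also proves a conjecture of Weber.

## 1. Introduction

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ be a partition of $d$, and put $\lambda_s=0$ for $s>n$. Let $S^\lambda$ be the Specht module over $\mathbb Z$. For an abelian group $A$, put $S^\lambda_A=S^\lambda\otimes A$.

### Previous results

James [Ja, 24.4] determined $H^0(\Sigma_d,S^\lambda_K)$ for every field $K$. Donkin and Geranios [DG] computed $\operatorname{Ext}^1_{GL_n}(S^dK^n,\nabla(\lambda))$ in every characteristic $p$. This equals $H^1(\Sigma_d,S^\lambda_K)$ for odd $p$, but gives only a lower bound for $p=2$. Jolliffe [Jo] later gave combinatorial proofs of the two-row case and of the upper bounds, again for odd $p$.

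Weber [W] studied the isomorphism type of the integral group $H^2(\Sigma_d,S^\lambda)$. He determined it for $(d)$, $(d-1,1)$ and $(1^d)$, computed it for all $d\le 11$ and some larger cases, and conjectured the answer for $(d-2,1^2)$. For the general linear group, integral $\operatorname{Ext}^2$ between hook Weyl modules was determined by Maliakas and Stergiopoulou [MS] and Stergiopoulou [St].

For general $\lambda$ and odd $p$, the results of [DG] give the number of cyclic factors in the $p$-part of $H^2(\Sigma_d,S^\lambda)$, but not their orders. To my knowledge, these orders, the 2-part, and the first cohomology in characteristic 2 were not previously known in general. We determine all three.

### Statement of results

Fix a prime $p$, with valuation $\nu$. Write
$$P(z)=p^{\nu(z)},\qquad \ell(z)=\lfloor\log_p z\rfloor,\qquad \ell(0)=-\infty,\qquad z^+=\max(z,0),$$
and put
$$\kappa_s=\bigl(\nu(\lambda_s+1)-\ell(\lambda_{s+1})\bigr)^+\qquad(1\le s<n).$$
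Indices of $\kappa$ always lie in this range. Thus $\kappa_s>0$ if and only if $P(\lambda_s+1)>\lambda_{s+1}$.

Following [DG], call $\lambda$ *James* if every $\kappa_s$ is positive. Call a pair $(a,b)$ *pointed* if $q<B\le b<B+q$, where $q=P(a+1)$ and $B=p^{\ell(b)}$.

We define a finite abelian $p$-group $G_p(\lambda)$. It is zero if $n=1$. Suppose $n\ge2$.

**(J) Suppose $\lambda$ is James.** Put $m=\min_s\kappa_s$. For $1\le s\le n-2$, call $s$ and $s+1$ *linked* if $\lambda_{s+1}+1$ is a power of $p$. Let $k$ be the sum of the following two numbers:

- the number of linked pairs with $\kappa_s=\kappa_{s+1}=m$;
- the number of indices $s$ with $\kappa_s>m$ that are linked to some $t$ with $\kappa_t=m$.

Set
$$G_p(\lambda)=(\mathbb Z/p^{m-1})^{k}\oplus(\mathbb Z/p^{m})^{n-2-k}.$$

If $\lambda$ is not James, let $r$ be minimal with $\kappa_r=0$, and put
$$(a,b,c,e)=(\lambda_r,\lambda_{r+1},\lambda_{r+2},\lambda_{r+3}),\qquad q=P(a+1),\qquad B=p^{\ell(b)}.$$

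**(N1) Suppose $c<q$.** Set $G_p(\lambda)=\mathbb Z/p$ if all of the following hold, and $G_p(\lambda)=0$ otherwise:

- $(a,b)$ is pointed;
- $\kappa_s>0$ for every $s\ne r$;
- $r=1$ or $P(\lambda_{r-1}+1)>a+B$.

**(N2) Suppose $c\ge q$.** Write $\bar z=\lfloor z/q\rfloor$ and $\rho=(\bar a+2)/\bar b\in\mathbb Q$. Call $(a,b)$ *special* if $B>q$ and $b=B+q-1$. Put
$$\theta=\begin{cases}\nu(\bar a+2)-\ell(\bar b+\bar c)&\text{if $(a,b)$ is not special},\\ \nu(\rho)+1&\text{if it is special and }\bar c<\bar b,\\ \min\{\nu(\rho)+1,\ \nu(\rho(\rho+1)/2)\}&\text{if it is special and }\bar c=\bar b,\end{cases}$$
$$\varepsilon=\min\bigl\{\theta,\ \ \nu(\bar b)-\ell(\bar c-1),\ \ \nu(\bar b+\bar c+1)-\ell(\bar e),\ \ \kappa_s\ (s\ne r,r+1,r+2)\bigr\}.$$
If $q=1$, set $G_p(\lambda)=\mathbb Z/p^{\varepsilon^+}$. If $q>1$, set $G_p(\lambda)=\mathbb Z/p$ when $\varepsilon\ge1$ and
$$P(b+1)>\min(c-q,\,q-1),\qquad P(c+1)>\min(e,\,q-1),\tag{1}$$
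and set $G_p(\lambda)=0$ otherwise.

Finally, put $\delta(\lambda)=1$ if, for the prime $p=2$,
$$\lambda_1\ge2,\qquad \kappa_s>0\ \text{ for all } s\ge2,\qquad \max\{P(\lambda_1+1),P(\lambda_1-1)\}>\lambda_2.$$
Otherwise put $\delta(\lambda)=0$.

**Theorem 1.** *For every partition $\lambda$ of $d$,*
$$H^2(\Sigma_d,S^\lambda)\cong(\mathbb Z/2)^{\delta(\lambda)}\oplus\bigoplus_pG_p(\lambda).$$

**Theorem 2.** *Let $n\ge2$ and $g=\prod_p p^{\min_s\kappa_s}$. For every abelian group $A$,*
$$H^1(\Sigma_d,S^\lambda_A)\cong A/gA\ \oplus\ \operatorname{Tor}\bigl(H^2(\Sigma_d,S^\lambda),A\bigr).$$
*In particular, if $K$ is a field of characteristic $2$, then, taking $p=2$,*
$$\dim H^1(\Sigma_d,S^\lambda_K)=\delta(\lambda)+\begin{cases}n-1&\lambda\text{ James},\ m\ge2,\\ n-1-k&\lambda\text{ James},\ m=1,\\ 1&\lambda\text{ not James},\ G_2(\lambda)\ne0,\\ 0&\text{otherwise.}\end{cases}$$
*This exceeds the lower bound of [DG] by exactly $\delta(\lambda)$.*

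For example, the non-James partition $(9,4)$ has two-dimensional first cohomology in characteristic 2. So the bound of one for non-James partitions, proved in [DG] for odd $p$, fails for $p=2$.

The description of extensions by divided power operators comes from [DG]. The use of the inclusion of $S^\lambda$ in a permutation module follows Hemmer [H]. We use the canonical basis to reduce the cocycle equations to relations between pairs of simple roots. The resulting system is small enough to solve over $\mathbb Q_p/\mathbb Z_p$. We do not use the classification in [DG].

## 2. Binomial coefficients

We use the theorems of Lucas and Kummer freely. "Unit" means an integer prime to $p$, and $\equiv$ denotes congruence modulo $p$.

**Lemma 3.** *Let $z\ge0$ and $N\ge1$.*

(a) *For $j\ge1$ we have $\nu\binom{z+j}{j}\ge\nu(z+1)-\nu(j)$, with equality if $j\le P(z+1)$. Hence $P(z+1)$ is the least $j\ge1$ for which $\binom{z+j}j$ is a unit, and*
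$$\min_{1\le j\le N}\nu\tbinom{z+j}{j}=(\nu(z+1)-\ell(N))^+.$$
*Similarly, $\min_{1\le j\le N}\nu\binom zj=(\nu(z)-\ell(N))^+$ for $z\ge1$.*

(b) *If $p\nmid z+1$ and $N\ge2$, then $\min_{2\le j\le N}\nu\binom{z+j}{j}=(\nu(z+2)-\ell(N))^+$.*

(c) *Let $q$ be a power of $p$ dividing $z+1$. Then $\binom{z+j}{j}\equiv0$ if $q\nmid j$, and $\binom{z+qj}{qj}\equiv\binom{\lfloor z/q\rfloor+j}{j}$.*

*Proof.* (a) We have $\binom{z+j}j=\frac{z+1}j\binom{z+j}{j-1}$ and $\binom zj=\frac zj\binom{z-1}{j-1}$. By Lucas's theorem the last factors are units when $j\le P(z+1)$ and $j\le P(z)$, respectively.

(b) The identity $\binom{z+j}j=\frac{(z+1)(z+2)}{j(j-1)}\binom{z+j}{j-2}$ gives the lower bound. Put $h=\min(\nu(z+2),\ell(N))$. If $h=0$, then $p$ is odd and $j=2$ gives equality. If $h>0$, then $j=p^h$ gives equality.

(c) Compare coefficients in $(1-T)^{-z-1}\equiv(1-T^q)^{-(z+1)/q}$. ∎

Expanding $(1-T)^i(1-T)^{-z-1}$ also gives
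$$\sum_{h=0}^i(-1)^h\binom ih\binom{z+j-h}{j-h}=\binom{z+j-i}{j}\qquad(0\le i<j).\tag{2}$$

## 3. Comparison with the hyperalgebra

Let $V=\mathbb Z^n$, let $F_r$ be the matrix unit $E_{r+1,r}$, and let $\alpha_r$ be the $r$th simple root. Let $\mathcal U$ be the Kostant $\mathbb Z$-form of the enveloping algebra of the strictly lower triangular matrices. It is generated by the divided powers $F_r^{(i)}$, and is graded by $\deg F_r^{(i)}=i\alpha_r$.

Choose a graded free resolution $Q_\bullet$ of the trivial right $\mathcal U$-module $\mathbb Z$, of finite rank in each degree. Take $Q_0=\mathcal U$, and take $Q_1$ free on the $F_r^{(i)}$ with $i\ge1$. For $W=V^{\otimes d}$ or $W=S^dV$, put
$$C^\bullet(W,A)=\operatorname{Hom}\bigl((Q_\bullet\otimes_{\mathcal U}W)_\lambda,\,A\bigr),\qquad \mathcal E(A)=H^1\bigl(C^\bullet(S^dV,A)\bigr).$$
The subscript $\lambda$ denotes the weight space.

For an algebraically closed field $K$ we have
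$$H^1(C^\bullet(W,K))\cong\operatorname{Ext}^1_{GL_n}(W\otimes K,\nabla(\lambda)).\tag{3}$$
Indeed, the left side classifies weight-graded $\mathcal U\otimes K$-extensions of $W\otimes K$ by $K_\lambda$. These are the extensions of modules for the Borel subgroup [DG, Proposition 1.5]. Kempf vanishing then gives (3) [Jan, I.4.5, II.4.5].

For $W=V^{\otimes d}$ the right side of (3) is zero, because tensor space has a Weyl filtration [Jan, II.4.13, II.4.21].

The module $M^\mu_A=\operatorname{Hom}((V^{\otimes d})_\mu,A)$ consists of the $A$-valued functions on ordered set partitions $R=(R_1,\dots,R_n)$ of $\{1,\dots,d\}$ with $|R_t|=\mu_t$. The first differential of $C^\bullet(V^{\otimes d},A)$ has components $\psi_{r,i}:M_A^\lambda\to M_A^{\lambda+i\alpha_r}$, for $1\le i\le\lambda_{r+1}$, where
$$(\psi_{r,i}f)(R)=\sum_{X\subseteq R_r,\ |X|=i}f(\dots,R_r\setminus X,\ R_{r+1}\cup X,\dots).$$
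Over any field their common kernel is the Specht module [Ja, 17.18], whose dimension is independent of the field.

It follows that the complex $(Q_\bullet\otimes_{\mathcal U} V^{\otimes d})_\lambda$ of finitely generated free abelian groups has $H_1=0$, and that its $H_0$ is free with dual $S^\lambda$. Hence, for every $A$, the sequence
$$0\to S^\lambda_A\to M^\lambda_A\to C^1(V^{\otimes d},A)\to C^2(V^{\otimes d},A)$$
is exact. Moreover $C^\bullet(V^{\otimes d},A)^{\Sigma_d}=C^\bullet(S^dV,A)$. The long exact cohomology sequence of $S^\lambda_A\subseteq M^\lambda_A$ therefore gives an exact sequence
$$0\to\mathcal E(A)\to H^1(\Sigma_d,S^\lambda_A)\to\mathcal K,\tag{4}$$
where $\mathcal K\subseteq H^1(\Sigma_d,M^\lambda_A)$ is the common kernel of the maps induced by the $\psi_{r,i}$.

**Proposition 4.** *Let $A=\mathbb Q_p/\mathbb Z_p$ or $A=\mathbb F_p$. Then $H^1(\Sigma_d,S^\lambda_A)$ is isomorphic to $\mathcal E(A)$ if $p$ is odd, and to $\mathcal E(A)\oplus(\mathbb Z/2)^{\delta(\lambda)}$ if $p=2$.*

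*Proof.* By Shapiro's lemma, $H^1(\Sigma_d,M^\mu_A)=\operatorname{Hom}(\Sigma_\mu,A)$, where $\Sigma_\mu$ is the Young subgroup. This vanishes for odd $p$.

Let $p=2$, and identify the subgroup of order 2 in $A$ with $\mathbb F_2$. Let $z_t(\sigma)(R)$ be the parity of the number of two-element subsets of $R_t$ whose order is reversed by $\sigma^{-1}$. Then $z_t$ is a cocycle, and it corresponds to the sign character of the $t$th factor of $\Sigma_\mu$. So the classes $[z_t]$ with $\mu_t\ge2$ form an $\mathbb F_2$-basis of $H^1(\Sigma_d,M^\mu_A)$.

Define $w_r$ in the same way, using pairs with one element in $R_r$ and one in $R_{r+1}$. It is the coboundary of the function
$$R\mapsto\#\{(u,v)\in R_r\times R_{r+1}:u>v\}\bmod 2.$$
Put $a=\lambda_r$. Counting the sets $X$ to which a given pair contributes, we obtain
$$\begin{aligned}\psi_{r,i}z_t&=\tbinom{a+i}{i}z_t\qquad(t\ne r,r+1),\\ \psi_{r,i}z_r&=\tbinom{a+i-2}{i}z_r,\\ \psi_{r,i}z_{r+1}&=\tbinom{a+i}{i}z_{r+1}+\tbinom{a+i-2}{i-2}z_r+\tbinom{a+i-1}{i-1}w_r.\end{aligned}\tag{5}$$

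Suppose $0\ne\sum\gamma_t[z_t]\in\mathcal K$, where $\gamma_t=0$ whenever $\lambda_t=1$. The coefficient of $[z_r]$ in its image gives
$$\gamma_r\tbinom{a+i-2}{i}+\gamma_{r+1}\tbinom{a+i-2}{i-2}\equiv0\qquad(1\le i\le\lambda_{r+1}).\tag{6}$$
If $\gamma_{r+1}=1$, we may take $i=2$, and we get $\gamma_r=1$. Thus $\gamma=(1^h,0^{n-h})$ for some $h\ge1$, and $\lambda_1\ge2$. We draw three further conclusions.

- For $r\ge2$, the coefficient of $[z_1]$ gives $\kappa_r>0$.
- If $h<n$, then (6) with $r=h$ gives $P(\lambda_h-1)>\lambda_{h+1}$.
- If $h\ge2$, then (6) with $r=1$ gives $\kappa_1>0$, because $\binom{a+i-2}i+\binom{a+i-2}{i-2}\equiv\binom{a+i}i$.

In all cases $\delta(\lambda)=1$.

Next we show that $h$ is determined by $\lambda$. Two integers differing by 2 cannot both be divisible by 4. So if $2\le h<n$, then $\lambda_{h+1}=1$. Hence any possible value $h\ge2$ equals the number of parts of $\lambda$ exceeding 1. For the same reason, applied to $\lambda_1\pm1$, the values $h=1$ and $h\ge2$ cannot both occur. Therefore $|\mathcal K|\le2^{\delta(\lambda)}$.

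Conversely, suppose $\delta(\lambda)=1$. If $P(\lambda_1-1)>\lambda_2$, then (5) shows that the cocycle $z_1$ itself is killed by every $\psi_{r,i}$, so it takes values in $S^\lambda_A$. Otherwise $\lambda$ is James. Then the constant function $1\in\mathbb F_2$ lies in $S^\lambda_A$, and its product with the parity homomorphism $\Sigma_d\to\mathbb F_2$ is a cocycle. The image of its class in $\operatorname{Hom}(\Sigma_\lambda,A)$ is nonzero because $\lambda_1\ge2$.

In either case a class of order 2 maps to a nonzero element of $\mathcal K$. So the last map of (4) is a split surjection. ∎

## 4. The cocycle equations

Let $J$ be the augmentation ideal of $\mathcal U$, and put $J_r=\sum_{i\ge1}F_r^{(i)}\mathcal U$, so that $J=\sum_rJ_r$. We use two facts about the canonical basis, with the quantum parameter specialised to 1.

- There is a $\mathbb Z$-basis of $\mathcal U$ such that each $J_r$ is spanned by a subset of it [L, Theorem 14.3.2].
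- In type $A_2$, with simple generators $X$ and $Y$, the integral form is spanned by the elements $X^{(i)}Y^{(j)}X^{(l)}$ and $Y^{(i)}X^{(j)}Y^{(l)}$ with $j\ge i+l$ [L, 14.5.4].

**Lemma 5.** (a) *Homomorphisms $f_r$ from the $J_r$ to a right $\mathcal U$-module extend to $J$ if and only if they agree on all pairwise intersections.*

(b) *If $|r-s|>1$, the right ideal $J_r\cap J_s$ is generated by the $F_r^{(i)}F_s^{(j)}$ with $i,j\ge1$. If $|r-s|=1$, it is generated by the $F_r^{(i)}F_s^{(j)}$ and $F_s^{(i)}F_r^{(j)}$ with $0<i<j$.*

*Proof.* (a) Define the extension on the basis elements lying in $\bigcup_r J_r$. It restricts to $f_r$ on each $J_r$, so it is a module homomorphism.

(b) By the integral PBW theorem, $\mathcal U$ is free as a left module over the subring generated by the divided powers of $F_r$ and $F_s$. We may therefore work in that subring. The case $|r-s|>1$ is then clear.

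Let $X=F_r$, $Y=F_{r+1}$ and $Z=YX-XY=E_{r+2,r}$. Then
$$\begin{aligned}Y^{(j)}X^{(i)}&=\sum_hX^{(i-h)}Z^{(h)}Y^{(j-h)},\\ X^{(i)}Y^{(j)}&=\sum_h(-1)^hY^{(j-h)}Z^{(h)}X^{(i-h)},\end{aligned}\tag{7}$$
where $0\le h\le\min(i,j)$. So the right ideal $L$ generated by the listed elements lies in $J_r\cap J_{r+1}$.

By the second fact above, the quotient by $L$ is spanned in degree $i\alpha_r+j\alpha_{r+1}$ by $Y^{(j)}X^{(i)}$ if $j>i$, by $X^{(i)}Y^{(j)}$ if $i>j$, and by both if $i=j$.

For $j\ge i$ and $j>0$, the element $Y^{(j)}X^{(i)}$ lies in $J_{r+1}$. Modulo $J_r$ it equals $Z^{(i)}Y^{(j-i)}$, which has infinite additive order by the PBW theorem. The symmetric statement holds for $X^{(i)}Y^{(j)}$ with $i\ge j$ and $i>0$. Hence no nontrivial integer combination of these spanning elements lies in $J_r\cap J_{r+1}$. Thus $L=J_r\cap J_{r+1}$. ∎

**Proposition 6.** *The $1$-cocycles of $C^\bullet(S^dV,A)$ are the families of sequences $x^r=(x^r_i)_{1\le i\le\lambda_{r+1}}$ in $A$, for $1\le r<n$, that satisfy the following equations.*

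*For $x=x^r$ and $(a,b)=(\lambda_r,\lambda_{r+1})$:*
$$\binom{a+i+j}{j}x_i=\binom{i+j}{j}x_{i+j}\qquad(i,j\ge1,\ i+j\le b).\tag{E}$$

*For $|r-s|>1$ and all $i,j$:*
$$\binom{\lambda_s+j}{j}x^r_i=\binom{\lambda_r+i}{i}x^s_j.\tag{C}$$

*For $(x,y)=(x^r,x^{r+1})$ and $(a,b,c)=(\lambda_r,\lambda_{r+1},\lambda_{r+2})$:*
$$\binom{a+i}{i}y_j=\sum_{h=0}^j\binom{b+j-i}{j-h}\binom{a+i}{h}x_{i-h}\qquad(1\le j\le c,\ j<i\le b+j),\tag{R1}$$
$$\binom{b+j-i}{j}x_i=\binom{a+i}{i}\sum_{h=0}^i(-1)^h\binom ihy_{j-h}\qquad(1\le i<j\le c).\tag{R2}$$

*The coboundaries are the families $x^r_i=\binom{\lambda_r+i}{i}t$ with $t\in A$.*

*Proof.* A cocycle is a homomorphism of right modules $f:J\to\operatorname{Hom}(S^dV,A)$ that sends elements of degree $\gamma$ to functionals on the weight space of weight $\lambda+\gamma$. Write $v^\mu$ for the monomials of $S^dV$. The $i$th divided power of $E_{s,r}$ moves $i$ from exponent $r$ to exponent $s$, with coefficient $\binom{\mu_r}i$. Put
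$$x^r_i=f(F_r^{(i)})(v^{\lambda+i\alpha_r}).$$

The ring $\mathcal U$ is free over the divided power algebra of $F_r$. So the only relations defining a homomorphism on $J_r$ are $F_r^{(i)}F_r^{(j)}=\binom{i+j}jF_r^{(i+j)}$. These give (E).

By Lemma 5, it remains to impose agreement on the generators of $J_r\cap J_s$. For $|r-s|>1$ this is (C). For $s=r+1$, use the first identity of (7) when $j<i$ and the second when $i<j$, and evaluate on $v^{\lambda+i\alpha_r+j\alpha_{r+1}}$. This gives (R1) and (R2), since $\binom{a+i}{i-h}\binom{a+h}h=\binom{a+i}i\binom ih$.

The coboundaries are the homomorphisms that extend to $\mathcal U$, and these have the stated form. ∎

Equations (E), (C) and (R1) are among the relations of [DG, §4]. We write (R) for (R1) and (R2) together. With $l=i-h$ and $u=j-h$, the summand in (R1) is
$$\binom{b-l+u}{u}\binom{a+l+h}{h}x_l.\tag{8}$$
Its coefficient is zero if $l>b$, and such terms are omitted.

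**From now on $A=\mathbb Q_p/\mathbb Z_p$.** We will show that $\mathcal E(A)\cong G_p(\lambda)$, which is clear for $n=1$. Let $\mathbf 1_B$ denote the sequence with entry 1 in position $B$ and 0 elsewhere. The next lemma is the analogue for $A$ of the two-row classification in [DG, §5].

**Lemma 7.** *Let $a\ge b\ge1$, $q=P(a+1)$ and $B=p^{\ell(b)}$. The solutions of (E) are the sequences*
$$x=\Bigl(\tbinom{a+i}{i}t\Bigr)_i+\pi\mathbf 1_B,$$
*where $t,\pi\in A$, $p\pi=0$, and $\pi=0$ unless $(a,b)$ is pointed.*

*Proof.* The first summand is a solution. If $(a,b)$ is pointed, so is the second: $p$ divides $\binom{a+B+j}j$ for $0<j<q$, and divides $\binom Bj$ for $0<j<B$.

Conversely, let $x$ be a solution and put $N=\min(q,B)$. Since $A$ is divisible, we may subtract a solution of the first kind and assume $x_N=0$. Since $N\mid a+1$, the coefficients $\binom{a+N}{j}$ with $j<N$ are units. So (E) with $i+j=N$ gives $x_i=0$ for all $i\le N$.

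Suppose $x\ne0$, and let $l$ be the first index with $x_l\ne0$. By (E), $x_l$ is killed by every $\binom lj$ with $0<j<l$. Hence $l$ is a power of $p$ and $px_l=0$. In particular $N=q<l\le B$.

If $l+q\le b$, then (E) for $(i,j)=(l,q)$ and $(q,l)$ gives
$$\tbinom{a+l+q}{q}x_l=\tbinom{a+l+q}{l}x_q=0.$$
The coefficient on the left is a unit because $P(a+l+1)=q$. This is a contradiction. So $b<l+q$, which means that $l=B$ and $(a,b)$ is pointed.

Now $x-x_B\mathbf 1_B$ is a solution vanishing at all $i\le B$. It is zero, since its first nonzero index would be a power of $p$. ∎

## 5. James partitions

Let $\lambda$ be James, with $n\ge2$. By Lemma 7, the solutions of (E) are $x^r_i=\binom{\lambda_r+i}it_r$ with $t_r\in A$. By Lemma 3(a), equation (C) becomes
$$p^{\kappa_r+\kappa_s}(t_r-t_s)=0.$$

For (R), subtract the coboundary given by $t_r$ and use (2). The equations then say that $t_{r+1}-t_r$ is killed by
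$$\tbinom{a+i}{i}\tbinom{b+j}{j}\qquad(1\le j\le c,\ j<i\le b+j)$$
and by
$$\tbinom{a+i}{i}\tbinom{b+j-i}{j}\qquad(1\le i<j\le c).$$
By (2), every number in the second family is divisible by $p^{\kappa_r+\kappa_{r+1}}$. For the first family, put $\beta=\ell(b)$. We have $p^{\beta+1}\le P(a+1)$ and $c<P(b+1)$, and we apply Lemma 3(a).

- Suppose $b+1$ is not a power of $p$. Then $b+1+P(b+1)\le p^{\beta+1}$ and $c<p^\beta$. Hence $\nu(i)\le\beta$. The least valuation is $\kappa_r+\kappa_{r+1}$, attained at $i=p^\beta$, $j=p^{\ell(c)}$.
- Suppose $b+1=p^{\beta+1}$. Then $\nu(i)\le\beta+1$. The least valuation is $\kappa_r+\kappa_{r+1}-1$, attained at $i=b+1$, $j=p^{\ell(c)}$.

The sequence $x^r$ determines, and is determined by, $u_r=p^{\kappa_r}t_r$. So the cocycles are the $u\in A^{n-1}$ such that
$$p^{\kappa_s-\chi_{rs}}u_r=p^{\kappa_r-\chi_{rs}}u_s\qquad(r\ne s),$$
where $\chi_{rs}=1$ if $r$ and $s$ are linked, and $\chi_{rs}=0$ otherwise. The coboundaries are the vectors $(p^{\kappa_r-m}t)_r$ with $t\in A$.

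Fix $r_0$ with $\kappa_{r_0}=m$. Each class has a unique representative with $u_{r_0}=0$. The equations involving $r_0$ then force $p^mu_s=0$ for all $s$. Identify $\{u\in A:p^mu=0\}$ with $\mathbb Z/p^m$. The only equations that are not now automatic are:

- $u_r\equiv u_s$, when $r,s$ are linked and $\kappa_r=\kappa_s=m$;
- $u_s\equiv0$, when $\kappa_s>m$ and $s$ is linked to some $r$ with $\kappa_r=m$.

The congruences of the first kind follow the edges of a forest. Those of the second kind involve distinct coordinates outside that forest. They are therefore $k$ independent linear conditions modulo $p$ on the subgroup $\{u_{r_0}=0\}\cong(\mathbb Z/p^m)^{n-2}$. Hence
$$\mathcal E(A)\cong(\mathbb Z/p^{m-1})^k\oplus(\mathbb Z/p^m)^{n-2-k}=G_p(\lambda).$$

## 6. Partitions that are not James

Use the notation $r,a,b,c,e,q,B$ of Section 1. Here $q\le b$, and $\binom{a+q}q$ is a unit. So $\mathcal E(A)$ is isomorphic to the group of cocycles with $x^r_q=0$. We consider only these cocycles.

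### 6.1 Reduction to two unknowns

By Lemma 7, $x^r=\pi\mathbf 1_B$, where $p\pi=0$, and $\pi=0$ unless $(a,b)$ is pointed. Equation (C) with $i=q$ gives $x^s=0$ for $|s-r|>1$.

Suppose $r>1$, and put $a'=\lambda_{r-1}$. We claim that $x^{r-1}=0$. By Lemma 7, $x^{r-1}_i=\binom{a'+i}it$ for some $t$. Since coboundaries satisfy (R1), that equation for $(a',a,b)$ with $j=q$ reads
$$0=\tbinom{a'+i}{i}\tbinom{a+q}{q}t\qquad(q<i\le a+q).$$
This range contains a multiple $i$ of $p^{\ell(a)}$. The numbers $a+1<P(a'+1)$ are multiples of $q$; the inequality is strict because $P(a+1)=q\le a$. Hence $i<P(a'+1)$, and Lemma 3(a) gives $\nu\binom{a'+i}i\le\kappa_{r-1}$. So $p^{\kappa_{r-1}}t=0$, which proves the claim.

With $x^{r-1}=0$, equation (R2) for $(a',a,b)$ holds because $\kappa_{r-1}>0$ and $p\pi=0$. Equation (R1) says that $\binom{a'+i}i\pi=0$ for $B<i\le a+B$. Since $P(a'+1)>B$, this holds exactly when $\pi=0$ or $P(a'+1)>a+B$.

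Next put $y=x^{r+1}$, which is empty if $c=0$. Put $\eta=y_q$ if $c\ge q$, and $\eta=0$ otherwise. We have $x^r_i=0$ for $i\le q$. So (R1) with $i=q$ gives $y_j=0$ for $j<q$. Then (R2) with $i=q$ gives
$$(1-T)^q\sum_jy_jT^j=\eta T^q\pmod{T^{c+1}}.$$
If $1<q\le c$, then (R2) with $(i,j)=(q/p,q)$ gives $p\eta=0$. In all cases, therefore,
$$y_j=\begin{cases}\eta&q\mid j,\\0&q\nmid j,\end{cases}\qquad\text{and }p\eta=0\text{ if }q>1.\tag{9}$$

Conversely, take $\pi$ and $\eta$ subject to these restrictions, and set $x^s=0$ for $s\ne r,r+1$. By Proposition 6, this family is a cocycle exactly when the following hold.

**(I)** $y$ satisfies (E) for $(b,c)$, and $(y,0)$ satisfies (R) for $(b,c,e)$.

**(II)** $(\pi\mathbf 1_B,y)$ satisfies (R) for $(a,b,c)$.

**(III)** $p^{\kappa_s}\eta=0$ for $s\ne r,r+1,r+2$.

**(IV)** If $\pi\ne0$, then $\kappa_s>0$ for all $s\ge r+2$, and either $r=1$ or $P(a'+1)>a+B$.

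### 6.2 Cocycles with $\eta=0$

Let $\eta=0$ and $\pi\ne0$. Then $(a,b)$ is pointed, so $P(b-B+1)=P(b+1)\le q<B$.

If $c\ge P(b+1)$, then (R1) with $i=B$ and $j=P(b+1)$ gives $\binom{b-B+j}j\pi=0$. The coefficient is a unit, so (II) fails.

If $c<P(b+1)$, then (II) holds. Indeed, every term (8) with $l=B$ and $1\le h+u\le c$ has a coefficient divisible by $p$, and (R2) is trivial because $c<B$.

Together with (IV), this shows that nonzero cocycles with $\eta=0$ exist exactly under the three conditions of (N1). Those conditions force $c<q$. So $\mathcal E(A)\cong G_p(\lambda)$ when $c<q$.

When $c\ge q$, the same argument shows that a cocycle is determined by $\eta$. It remains to find which $\eta\ne0$ occur.

### 6.3 Conditions (I) and (II) when $q=1$

We state this case as a separate lemma, since we will also apply it to $(\bar a,\bar b,\bar c,\bar e)$.

**Lemma 8.** *Let $a\ge b\ge c\ge e\ge0$, with $c\ge1$ and $p\nmid a+1$. Let $\eta\in A$ have order $p^f>1$, and put $y_j=\eta$ for $1\le j\le c$.*

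(i) *Condition (I) holds if and only if $f\le\nu(b)-\ell(c-1)$ and $f\le\nu(b+c+1)-\ell(e)$.*

(ii) *The pair $(0,y)$ satisfies (R) for $(a,b,c)$ if and only if $f\le\nu(a+2)-\ell(b+c)$.*

(iii) *Suppose $b>1$ is a power of $p$, and put $\rho=(a+2)/b$. There exists $\pi$ with $p\pi=0$ such that $(\pi\mathbf 1_b,y)$ satisfies (R) for $(a,b,c)$ if and only if $f\le\nu(\rho)+1$ and, when $c=b$, also $f\le\nu(\rho(\rho+1)/2)$. In that case $\rho\in\mathbb Z$, and $\pi=0$ if and only if $\rho\eta=0$.*

*Proof.* (i) By Vandermonde's identity, (E) reads
$$\sum_{h=1}^j\tbinom bh\tbinom{i+j}{j-h}\eta=0.$$
By induction on $j$, this is equivalent to $\binom bh\eta=0$ for $1\le h<c$. Again by Vandermonde's identity, (R1) for $(b,c,e)$ reads $\binom{b+c+j}j\eta=0$ for $1\le j\le e$. Lemma 3(a) turns these conditions into the two stated inequalities.

We check that the inequalities imply (R2), which reads $\binom{c+j-i}j\eta=0$ for $1\le i<j\le e$. We may assume $c\ge e\ge2$. Then $p$ divides $b$ and $c+1$. So $c$ is not a power of $p$, and $\ell(c-1)=\ell(c)\ge\ell(e)$. The two inequalities now give $\nu(c+1)\ge f+\ell(e)$. Hence $\binom{c+j}j\eta=0$ for $1\le j\le e$, and (2) gives (R2).

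(ii) and (iii). In both cases the two sides of (R2) vanish, and (R1) reads
$$\tbinom{a+i}{i}\eta=\tbinom{a+i}{i-b}\pi\qquad(2\le i\le b+c).$$
Taking $\pi=0$ and applying Lemma 3(b) proves (ii).

In (iii), the equation with $i=b$ gives $\pi=\binom{a+b}b\eta$. Since $\binom{a+i}{i-b}\binom{a+b}b=\binom{a+i}i\binom ib$, the conditions on $\eta$ are
$$\begin{aligned}\tbinom{a+i}{i}\eta&=0&&(2\le i<b),\\ p\tbinom{a+b}{b}\eta&=0,\\ \bigl(1-\tbinom ib\bigr)\tbinom{a+i}{i}\eta&=0&&(b<i\le b+c).\end{aligned}$$

Suppose $\rho\notin\mathbb Z$. Then $b>2$, and the first condition fails by Lemma 3(b). The inequality $f\le\nu(\rho)+1$ fails as well.

Suppose $\rho\in\mathbb Z$. Then $a=(\rho-1)b+(b-2)$, so Kummer's theorem gives
$$\nu\tbinom{a+b}b=\nu(\rho),\qquad\nu\tbinom{a+2b}{2b}=\nu(\rho(\rho+1)/2).$$
The second condition is therefore $f\le\nu(\rho)+1$. By Lemma 3(b) it implies the first. It also implies the third for $i<2b$, since then $\binom ib\equiv1$ and $\nu\binom{a+i}i\ge\nu(\rho)$.

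The value $i=2b$ occurs exactly when $c=b$. Since $1-\binom{2b}b\equiv-1$, it gives the remaining inequality. ∎

### 6.4 Conditions (I) and (II) when $q>1$

Here $\eta$ has order $p$, and we work modulo $p$. We use the following observation, valid for any triple $(a,b,c)$.

**Rescaling.** *Let $x$ and $y$ be killed by $p$ and supported on multiples of $q$. Suppose that $q\mid a+1$, and that either $q\mid b+1$ or $x=0$. Then $(x,y)$ satisfies (R) for $(a,b,c)$ if and only if $((x_{qi})_i,(y_{qj})_j)$ satisfies (R) for $(\bar a,\bar b,\bar c)$.*

Indeed, by (8), Lemma 3(c) and Lucas's theorem, every term of (R1) and (R2) vanishes unless its indices $i,j,h$ are multiples of $q$. The surviving terms are those of the equations for $(\bar a,\bar b,\bar c)$.

Note also that for $N<q$, the condition $P(z)>N$ depends only on $z$ modulo $q$.

**Equation (E) for $y$.** If $q\nmid i$, both sides vanish. If $q$ divides $i$ and $j$, Lucas's theorem gives (E) for $(\bar b,\bar c)$ and the constant sequence $\eta$. If $q\mid i$ and $q\nmid j$, the equation says $\binom{b+i+j}j\equiv0$.

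Among the equations of this last kind, those with $i=q$ and $j<q$ are equivalent to the first inequality of (1). If $c<2q$, there are no others. If $c\ge2q$, that inequality says $q\mid b+1$, and the others follow from Lemma 3(c).

**Equations (R) for $(b,c,e)$.** Equation (R1) with $i=q$ gives $\binom{c-q+j}j\equiv0$ for $1\le j\le\min(e,q-1)$. This is the second inequality of (1). Now assume (1).

- If $e<q$, then $c+1-q\ge P(c+1-q)>e$. So (1) gives $P(b+1)>e$ as well as $P(c+1)>e$. Every term (8) for this triple then vanishes, and (R2) is trivial. In this case $\bar e=0$.
- If $e\ge q$, then $q\mid c+1$. So $c-q\ge q-1$, and hence $q\mid b+1$. Rescaling applies.

Thus (I) holds if and only if (1) holds and (I) holds for $(\bar b,\bar c,\bar e)$ with the constant sequence $\eta$.

**Condition (II).** If $\pi\ne0$, then $(a,b)$ is pointed, and (R1) with $i=B$ gives $\binom{b-B+j}j\equiv0$ for $1\le j<q$. Hence $b=B+q-1$, so $(a,b)$ is special.

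If $(a,b)$ is not special, we therefore have $\pi=0$, and rescaling reduces (II) to Lemma 8(ii) for $(\bar a,\bar b,\bar c)$. If $(a,b)$ is special, then it is pointed, $q\mid b+1$, and $\bar b=B/q>1$. Rescaling then reduces (II) to Lemma 8(iii).

### 6.5 Conclusion for $c\ge q$

When $q=1$, special means the same as pointed. Let $\eta$ have order $p^f>1$. Sections 6.3 and 6.4 show that (9) and (I)–(III) can be satisfied exactly when $f\le\varepsilon$ and, if $q>1$, also $f=1$ and (1) holds.

It remains to show that (IV) is then automatic. Suppose $\pi\ne0$. Then $(a,b)$ is special, $\bar b>1$ is a power of $p$, $a+q+1=\rho B$ with $\rho\in\mathbb Z$, and $\rho\eta\ne0$.

By (III), $\kappa_s>0$ for $s\ge r+3$. If $0<e<q$, then $\kappa_{r+2}>0$ by (1). Suppose $e\ge q$. Then $P(\bar b+\bar c+1)>\bar e\ge1$, so $p\mid\bar c+1$. Hence $\bar e\le\bar c<\bar b=P(\bar b)$, and so $P(\bar c+1)>\bar e$. Since $c+1=q(\bar c+1)$, we again have $\kappa_{r+2}>0$.

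Finally, suppose that $r>1$ and $P(a'+1)\le a+B$. Both $P(a'+1)$ and $\rho B$ are multiples of $B$ in the interval $(a,a+B]$, so they are equal. As $a\ge B$, it follows that $p\mid\rho$. Also $P(a'+1)\le2a$, so $\kappa_{r-1}=1$. Now (III) gives $p\eta=0$, which contradicts $\rho\eta\ne0$.

So (IV) holds, and $\mathcal E(A)\cong G_p(\lambda)$ in all cases.

## 7. Proofs of the theorems and Weber's conjecture

*Proof of Theorem 1.* The cohomology of $\Sigma_d$ with coefficients in $S^\lambda_{\mathbb Q}$ vanishes in positive degrees. Hence
$$H^2(\Sigma_d,S^\lambda)\cong\bigoplus_pH^1(\Sigma_d,S^\lambda\otimes\mathbb Q_p/\mathbb Z_p).$$
Apply Proposition 4 and Sections 5 and 6. ∎

*Proof of Theorem 2.* For $n\ge2$ the module $S^\lambda_{\mathbb Q}$ has no nonzero invariants. So $H^1(\Sigma_d,S^\lambda)\cong H^0(\Sigma_d,S^\lambda_{\mathbb Q/\mathbb Z})$. As in James's argument, this group consists of the constants $t\in\mathbb Q/\mathbb Z$ killed by all $\binom{\lambda_r+i}i$ with $1\le i\le\lambda_{r+1}$. By Lemma 3(a) it is $\mathbb Z/g$.

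The first assertion is now the universal coefficient theorem, and the dimension formula follows from Theorem 1. The last assertion follows from (3) and Proposition 4 with $A=\mathbb F_2$, by extension of scalars. ∎

**Corollary 9** (conjectured in [W, §6]). *For $d\ge4$, the group $H^2(\Sigma_d,S^{(d-2,1,1)})$ is cyclic. Its order is $2d$ if $d$ is odd, and $d/2$ if $d$ is even.*

*Proof.* If $p\nmid d-1$, we are in case (N2) with $r=q=1$ and $\varepsilon=\nu(d)-\ell(2)$. If $p\mid d-1$, then $G_p(\lambda)=0$: for odd $p$ we are in case (N1), and $(1,1)$ is not pointed; for $p=2$ we are in case (J) with $m=k=1$. Finally, $\delta(\lambda)=1$ exactly when $d$ is odd. ∎

## References

[DG] S. Donkin and H. Geranios, *First degree cohomology of Specht modules and extensions of symmetric powers*, Adv. Math. 345 (2019); arXiv:1704.02417. Numbering refers to the 2017 preprint.

[H] D. J. Hemmer, *A combinatorial approach to Specht module cohomology*, arXiv:0910.5229.

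[Ja] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[Jan] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[Jo] L. Jolliffe, *A combinatorial approach to first degree cohomology of Specht modules*, arXiv:2010.09796.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MS] M. Maliakas and D.-D. Stergiopoulou, *On extensions of hook Weyl modules*, arXiv:2005.00578.

[St] D.-D. Stergiopoulou, *Integral $\mathrm{Ext}^2$ between hook Weyl modules*, arXiv:2006.03640.

[W] C. Weber, *Low-degree cohomology of integral Specht modules*, Experiment. Math. 18 (2009), no. 1; arXiv:0905.4209.
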